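# Exponential ergodicity of Lévy-driven Hamiltonian systems: a short proof and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Wang stated that a stochastic Hamiltonian system with a locally Lipschitz force, a Lyapunov function and enough small jumps is exponentially ergodic. We show that this statement is true in dimension one and false in every higher dimension, where the invariant measure need not be unique. Non-uniqueness is the only obstruction. It cannot occur if the force is subquadratic in the velocity or if the noise is not one-sided. Our proof is short and elementary. It gives convergence in weighted total variation, and it needs only that the Lévy measure is not singular.

## 1. Results

### The statement of Bao and Wang

Let $a\ge0$ and $b>0$. Let $L$ be a pure jump Lévy process in $\mathbb R^d$ with Lévy measure $\nu$. Consider the process $Z=(X,V)$ given by
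$$dX_t=(aX_t+bV_t)\,dt,\qquad dV_t=U(X_t,V_t)\,dt+dL_t .$$
Its transition kernel is $P_t$, and its generator is
$$\mathscr Lf=\langle ax+bv,\nabla_xf\rangle+\langle U,\nabla_vf\rangle+\int\big(f(x,v+u)-f(x,v)-\langle\nabla_vf,u\rangle 1_{|u|\le1}\big)\nu(du).$$
The hypotheses of [BW] are as follows.

**(A0)** $U$ is locally Lipschitz.

**(A1)** There is a $C^{1,2}$ function $W\ge1$, tending to infinity at infinity, such that $\mathscr LW\le-c_0W+C_0$ for some $c_0,C_0>0$.

**(A2)** There is a measure $0\le\nu^*\le\nu$ with two properties.

1. Put $J(s)=\inf_{|x|\le s}(\nu^*\wedge(\delta_x*\nu^*))(\mathbb R^d)$. Then $sJ(s)\ge\sigma(s)>0$ on some interval $(0,r_0]$, where $\sigma\in C[0,r_0]\cap C^2(0,r_0]$ is nondecreasing and concave, and $\int_0^{r_0}ds/\sigma(s)<\infty$.
2. $\int|W(x,v+u)-W(x,v)|\,\nu^*(du)\le c_*W(x,v)^\eta$ for some $c_*>0$ and $\eta\in(0,1)$.

(In (A2), [BW] prints $\int\sigma<\infty$, which would allow $\sigma=0$ and no noise at all. The form above is the one their proof uses. Our counterexample satisfies both forms.)

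Theorem 1.1 of [BW] asserts that under (A0)–(A2) there is a unique invariant probability measure $\mu$, and that $\mathbb W_\Psi(P_t(z,\cdot),\mu)\le C(z)e^{-\lambda t}$ for some $\lambda>0$. Here $\mathbb W_\Psi$ is the optimal transport cost for
$$\Psi(z,z')=\big((|x-x'|+|v-v'|)\wedge1\big)\big(W(z)+W(z')\big).$$

### What is new

**That statement cannot be proved verbatim, because it is false for $d\ge2$** (Theorem 2). We prove it in every instance in which it is true, with a stronger conclusion. We also replace (A2) by a weaker condition:

**(NS)** $\nu$ is not singular with respect to Lebesgue measure.

**Theorem 1.** *Assume (A0), (A1), and either (A2) or merely (NS). Suppose that at least one of the following holds:*

- **(a)** *for every $R$, $\ \sup_{|x|\le R}|U(x,v)|=o(|v|^2)$ as $|v|\to\infty$;*
- **(b)** *there is at most one invariant probability measure;*
- **(c)** *$\operatorname{supp}\nu$ lies in no half-space $\{u:\langle e,u\rangle\ge0\}$ with $e\neq0$;*
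- **(d)** *$d=1$.*

*Then there is a unique invariant probability measure $\mu$, and there are $C,\lambda>0$ such that for all $z$ and $t\ge0$,*
$$\mathbb W_\Psi(P_t(z,\cdot),\mu)\le\int W\,d|P_t(z,\cdot)-\mu|\le C\,W(z)\,e^{-\lambda t}.\tag{1}$$

**Theorem 2.** *For every $d\ge2$ and $\varepsilon>0$ there is a system that satisfies (A0)–(A2) and has two distinct invariant probability measures. Its force is smooth, and $|U(z)|\le C(1+|z|)^{2+\varepsilon}$.*

Condition (b) is part of the conclusion of [BW], so no true instance of their theorem is lost. Theorem 2 also shows that the exponent $2$ in (a) cannot be increased.

The gap in [BW] is in §3.2; we refer throughout to the arXiv version. The constant $\lambda^*(R_0)$ there is the supremum of the difference quotients of $U$ over all pairs of points within distance $R_0$ *of each other*. It is said to be finite by (A0), but it is finite only if $U$ is globally Lipschitz.

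So case (a) alone contains everything that the original argument establishes. It also covers the Langevin force $U=-\alpha v-\beta\nabla U_0(x)$, however fast the potential $U_0$ grows. This is the main application in [BW].

### Earlier work and method

The proof in [BW] constructs a refined basic coupling and applies its nonlocal generator to a specially built concave cost. That method is developed further in [LWZ].

Convergence in weighted total variation is known for Langevin dynamics with stable noise, through the strong Feller property and irreducibility [BFW, BGNW]. Those papers also treat singular or discontinuous forces, which we do not.

There are general total variation criteria as well. Kulik [K] assumes $C^1$ coefficients and an irreducibility condition. Nersesyan and Raquépas [NR] assume a smooth drift, controllability, and compound Poisson noise with a positive continuous jump density. I know of no earlier result that covers Theorem 1(a).

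Our proof of (a) has three steps.

1. Two jumps and a volume count show that the laws from nearby points overlap.
2. One large kick and Brouwer's theorem show that any two starting points can lead to the same point.
3. Harris' contraction argument gives (1).

It uses no coupling process, special cost function, density estimate or strong Feller property, and no lemma of [BW]. Unlike the coupling method, it does not give an explicit $\lambda$.

The general scheme of overlap, accessibility and a Lyapunov function is classical; see [K, NR]. Using two velocity jumps to spread mass in phase space is familiar from kinetic theory [CCEY]. Lemma 4 is an elementary case of the support theorem for jump processes [S]. Step 3 is the argument of Hairer and Mattingly [HM]. All three steps are proved here in full.

## 2. Preliminaries

We write $|E|$ for Lebesgue measure.

**(A2) implies (NS).** Suppose $\nu$ is carried by a null set $E$. By Tonelli's theorem, $\int\nu(E+x)\,dx=0$. Since $\delta_x*\nu$ is carried by $E+x$, we get $\nu\wedge(\delta_x*\nu)=0$ for almost every $x$. Then $J\equiv0$, contrary to (A2).

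**The Lyapunov bound.** Apply Itô's formula to $e^{c_0t}W(Z_t)$, stopped on leaving a large ball, and then Fatou's lemma. As usual, (A1) gives non-explosion and
$$P_tW\le e^{-c_0t}W+K,\qquad K=C_0/c_0.\tag{2}$$
We use (A1) only through these two facts.

**Normalisation.** Take $y=ax+bv$ as the new velocity. The force becomes $ay+bU(x,(y-ax)/b)$ and the noise becomes $bL$. This preserves (A0), (NS), (2), conditions (a)–(d) and the weighted total variation distance. So we assume $a=0$ and $b=1$.

**Pathwise solutions.** For a càdlàg path $\omega$ and $z=(x,v)$, let $\phi_t(z,\omega)=(x_t,v_t)$ solve
$$x_t=x+\int_0^tv_s\,ds,\qquad v_t=v+\int_0^tU(x_s,v_s)\,ds+\omega_t.$$
We allow $\omega_0\ne0$. Thus $Z_t=\phi_t(z,L)$. Gronwall's inequality for $(x_s,v_s-\omega_s)$ gives the following continuity property.

**(C)** Suppose $\phi_t(z,\omega)$ exists and $z^k\to z$. Suppose $\omega^k\to\omega$ boundedly almost everywhere on $[0,t]$, and $\omega^k_t\to\omega_t$. Then $\phi_t(z^k,\omega^k)$ exists for large $k$ and tends to $\phi_t(z,\omega)$.

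In particular $P_t$ is Feller, so $P_t(\cdot,O)$ is lower semicontinuous for open $O$.

**Splitting the noise.** For any finite nonzero measure $\nu_0\le\nu$ we may write $L=L'+N$. Here $N$ is compound Poisson with Lévy measure $\nu_0$, and $L'$ is an independent Lévy process.

**Overlap.** The overlap of two probability measures $m,m'$ is
$$\inf_{0\le f\le1}\big[m(f)+m'(1-f)\big],$$
which is the total mass of $m\wedge m'$. Let $\alpha_t(z,z')$ be the overlap of $P_t(z,\cdot)$ and $P_t(z',\cdot)$. By the Markov property, $\alpha_t$ is nondecreasing in $t$, and for every Borel set $O$,
$$\alpha_{s+t}(z,z')\ge P_s(z,O)\,P_s(z',O)\inf_{O\times O}\alpha_t.\tag{3}$$

Finally, put $S_t(z)=\operatorname{supp}P_t(z,\cdot)$. Conditions (a)–(d) are used only to prove the following meeting property.

**(M)** For all $z,z'$ there is a time $t$ with $S_t(z)\cap S_t(z')\ne\emptyset$.

## 3. The proof in case (a)

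### Step 1. Nearby points overlap

**Lemma 3.** *Every $y\in\mathbb R^{2d}$ has an open neighbourhood $O$ and a time $t>0$ such that $\inf_{O\times O}\alpha_t>0$.*

*Proof.* By (NS) we can take $\nu_0$ to be a multiple of Lebesgue measure on a bounded set $E$ with $|E|>0$. Fix $\varepsilon\in(0,1)$ such that
$$(1+2\varepsilon)^{2d}(1-\varepsilon)^{-2d-1}\le3/2.$$
By Lebesgue's density theorem there is a ball $B=B(u^0,\rho)\subset\mathbb R^{2d}$ such that $G=B\cap(E\times E)$ satisfies $|G|\ge(1-\varepsilon)|B|$.

Let $\Gamma$ be the event that

- $|L'|\le1$ on $[0,t]$;
- $N$ jumps exactly twice in $[0,t]$, at times $s_1<t/3$ and $s_2>2t/3$;
- the pair of jumps $u=(u_1,u_2)$ lies in $G$.

For small $t$ we have $\mathbb P(\Gamma)>0$. Condition on $\Gamma$, $L'$, $s_1$ and $s_2$. Then $u$ is uniform on $G$.

For $t$ small, $|z-y|\le1$ and $u\in B$, the solution stays in a fixed ball up to time $t$. By Gronwall's inequality it is Lipschitz in $(z,u)$, with a constant independent of $t,L',s_1,s_2$. Integrating the equation gives
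$$\binom{x_t/t}{v_t}=Au+\int_0^t\binom{1-s/t}{1}U(x_s,v_s)\,ds+(\text{terms not involving }u),$$
where $A$ is the block matrix
$$A=\begin{pmatrix}1-s_1/t&1-s_2/t\\1&1\end{pmatrix}.$$
Since $(s_2-s_1)/t\ge1/3$, we have $\|A^{-1}\|\le6$. So $F_z(u)=A^{-1}(x_t/t,v_t)$ satisfies, on $B$,
$$\operatorname{Lip}(F_z-\mathrm{id})\le Ct,\qquad |F_z-F_y|\le C|z-y|/t.$$
Fix $t$ with $Ct\le\varepsilon$. Then choose $O$ so small that $|F_z-F_y|\le\varepsilon\rho$ for $z\in O$. Neither choice depends on $L',s_1,s_2$.

For $z\in O$, the map $F_z$ sends $B$ into $B^*=B(F_y(u^0),(1+2\varepsilon)\rho)$, and its inverse is $(1-\varepsilon)^{-1}$-Lipschitz. Hence the law of $F_z(u)$ is dominated by
$$(1-\varepsilon)^{-2d}\,|G|^{-1}\,\mathrm{Leb}|_{B^*}.$$
This measure does not depend on $z$, and its mass is at most $3/2$. Two probability measures dominated by it have overlap at least $1/2$, because $m\wedge m'=m+m'-m\vee m'$.

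The linear bijection from $F_z(u)$ to $(x_t,v_t)$ is the same for all $z$. So the conditional laws of $Z_t$ from any two points of $O$ also have overlap at least $1/2$. Averaging gives $\alpha_t\ge\mathbb P(\Gamma)/2$ on $O\times O$. ∎

### Step 2. Any two points can meet

Let $\Sigma$ be the set of finite sums of points of $\operatorname{supp}\nu$, including $0$. The sum of two sets of positive measure contains a ball (Steinhaus). So by (NS), $\Sigma$ contains a closed ball $D$, with centre $c$ and radius $r>0$. Hence
$$nD\subset\Sigma\ \text{ for all }n\ge1,\qquad \Sigma-\Sigma=\mathbb R^d.\tag{4}$$
A *control* is a finite sum of kicks, $h=\sum_iu_i1_{[s_i,\infty)}$, with $u_i\in\Sigma$ and $s_i\ge0$. Fix $z=(x,v)$ and $z'=(x',v')$.

**Lemma 4.** *There is a càdlàg path $\ell$ with the following properties.*

1. *For every rational $t>0$ and every control $h$, the point $\phi_t(z,\ell+h)$ lies in $S_t(z)$ whenever it exists. The same holds for $z'$.*
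2. *If $\phi_\tau(z,\ell+h)$ and $\phi_\tau(z',\ell+h')$ have the same position for some $\tau\ge0$ and some controls $h,h'$, then (M) holds for $z,z'$.*

*Proof.* Take $\nu_0=(1\wedge|u|^2)\nu$, which has the same support as $\nu$. Almost surely $Z_t$ exists and lies in $S_t(z)$. Condition on $N$ having $n$ jumps in $[0,t]$ and apply Fubini's theorem. For almost every path $\ell$ of $L'$,
$$\phi_t\Big(z,\ \ell+\sum_{i=1}^nu_i1_{[s_i,\infty)}\Big)\text{ exists and lies in }S_t(z)\tag{5}$$
for $(ds\otimes\nu_0)^{\otimes n}$-almost every $(s_i,u_i)_{i\le n}$. These parameters are dense in $([0,t]\times\operatorname{supp}\nu)^n$.

Fix one $\ell$ that works for all rational $t$, all $n\ge0$ and both starting points. Part 1 follows from (C), because $S_t(z)$ is closed.

For part 2, discard all kicks after $\tau$. By (4), we can add a kick at time $\tau$ to each control so that the velocities agree too. The two solutions then exist and coincide on a short interval after $\tau$. Apply part 1 at a rational time in that interval. ∎

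**Lemma 5.** *Condition (a) implies (M).*

*Proof.* Choose $T>0$ with $|x-x'|\le Tr/2$, and put $Q=1+\max_D|u|$. For $u\in D$, start from $z$ with the single kick $nu$ at time $0$, and run until time $T/n$.

As long as $|v_s|\le Qn$, we have $|x_s|\le|x|+QT$. So (a) gives
$$|v_s-nu|\le|v|+\sup_{[0,T]}|\ell|+\frac Tn\,o(n^2)=o(n),$$
uniformly in $u\in D$. For large $n$ the speed therefore never reaches $Qn$. The solution exists up to time $T/n$, and $x_{T/n}=x+Tu+o(1)$ uniformly in $u$. Starting from $z'$ we get $x'_{T/n}=x'+Tu+o(1)$ in the same way.

Fix a large $n$, and let $f$ be either of the continuous maps
$$u\mapsto(x_{T/n}-x)/T,\qquad u\mapsto(x'_{T/n}-x)/T.$$
Then $|f(u)-u|\le r$ on $D$, so $u\mapsto c+u-f(u)$ maps $D$ into itself. By Brouwer's theorem it has a fixed point, and there $f(u)=c$. Thus both solutions can be brought to the position $x+Tc$ at time $T/n$. Apply Lemma 4. ∎

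### Step 3. Contraction

**Lemma 6.** *Property (M) implies the conclusion of Theorem 1.*

*Proof.* Given $z,z'$, take $y\in S_s(z)\cap S_s(z')$, and take $O$ and $t$ from Lemma 3. The right side of (3) is positive at $(z,z')$ and lower semicontinuous. So $\alpha_{s+t}$ is bounded away from zero near $(z,z')$.

Write $w=W(z)+W(z')$. The set $\{w\le8K\}$ is compact, and $\alpha_t$ is nondecreasing in $t$. Hence there are $T$ and $\delta\in(0,1)$ such that
$$\alpha_T\ge\delta\ \text{ on }\{w\le8K\},\qquad e^{-c_0T}\le1/4.$$

Put $\beta=4K/\delta$ and $\|m\|=\int(\beta/2+W)\,d|m|$. By (2),
$$\|P_T(z,\cdot)-P_T(z',\cdot)\|\le\beta\big(1-\alpha_T(z,z')\big)+\frac w4+2K\le\Big(1-\frac\delta2\Big)\beta+\frac{3w}4.$$
The last step uses $\alpha_T\ge\delta$ when $w\le8K$, and $4K<w/2$ otherwise. The right side is at most $\theta(\beta+w)$, where $\theta=\max(1-\delta/2,\,3/4)<1$.

Let $m\ne0$ be a signed measure with total mass zero and $\|m\|<\infty$. Integrating the last bound against $m^+(dz)\,m^-(dz')/m^+(\mathbb R^{2d})$ gives $\|mP_T\|\le\theta\|m\|$.

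So $P_T$ is a strict contraction on the complete space of probability measures that integrate $W$. Let $\mu$ be its fixed point. Each $\mu P_s$ is also a fixed point, so $\mu$ is invariant. For $t=nT+s$ with $0\le s<T$, (2) gives
$$\|P_t(z,\cdot)-\mu\|\le\theta^n\|P_s(z,\cdot)-\mu\|\le C\theta^nW(z).$$
This is the second inequality in (1). By dominated convergence, every invariant probability measure equals $\mu$.

For the first inequality in (1), couple the common part of the two measures on the diagonal, where $\Psi=0$. Couple the remainders arbitrarily and use $\Psi(z,z')\le W(z)+W(z')$. ∎

This proves Theorem 1 in case (a).

## 4. Forces of arbitrary growth

Only Lemma 5 used (a). It remains to prove (M) in the other three cases.

### Case (b): at most one invariant measure

By (2), the averages $t^{-1}\int_0^tP_s(z,\cdot)\,ds$ are tight. By the Feller property, their limit points as $t\to\infty$ are invariant (Krylov–Bogolyubov). So for every $z$ they converge to the same measure $\mu$.

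Take $y\in\operatorname{supp}\mu$, and take $O$ and $t$ from Lemma 3. With positive probability $L$ stays small for a short time. Hence there are an open set $O'\ni y$ and $\tau_0>0$ such that $S_\tau(w)$ meets $O$ for all $w\in O'$ and $\tau\le\tau_0$. Since $\mu(O')>0$, for every $z$ some $S_s(z)$ meets $O'$. Also, lower semicontinuity gives
$$w\in S_s(z)\ \Longrightarrow\ S_\tau(w)\subset S_{s+\tau}(z).\tag{6}$$

Fix $z,z'$. Call $s-s'$ a *lag* if $S_s(z)$ and $S_{s'}(z')$ both meet $O$. At least one lag exists. For such $s,s'$, Lemma 3 and (6) give
$$S_{s+t}(z)\cap S_{s'+t}(z')\ne\emptyset.\tag{7}$$
From a common point we can reach $O'$. So for some $q$, the sets $S_{s+q}(z)$ and $S_{s'+q}(z')$ share a point of $O'$. Then $S_{s+q+\tau}(z)$ and $S_{s'+q+\tau'}(z')$ meet $O$ for all $\tau,\tau'\in[0,\tau_0]$.

Thus every number within $\tau_0$ of a lag is a lag. It follows that $0$ is a lag, and then (7) is (M). ∎

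### Case (c): noise that is not one-sided

The convex cone generated by $\operatorname{supp}\nu$ lies in no half-space, so it is $\mathbb R^d$. Write $-c=\sum_i\lambda_iu_i$ with $\lambda_i\ge0$ and $u_i\in\operatorname{supp}\nu$. Then $\Sigma$ contains the balls $nD+\sum_i\lfloor n\lambda_i\rfloor u_i$, which have radius $nr$ and bounded centres. Hence $\Sigma=\mathbb R^d$.

Every càdlàg path $\omega$ on $[0,1]$ is therefore a uniform limit of paths $\ell+h$ with $h$ a control. Choose a smooth curve $x_s$ with $(x_0,\dot x_0)=z$ and $(x_1,\dot x_1)=0$. Put
$$\omega_s=\dot x_s-v-\int_0^sU(x_\tau,\dot x_\tau)\,d\tau.$$
Then $\phi_1(z,\omega)=0$, so $0\in S_1(z)$ by (C) and Lemma 4. Likewise $0\in S_1(z')$. ∎

### Case (d): dimension one

We make one particle overtake the other. By symmetry, assume that $\operatorname{supp}\nu$ contains some $u_0>0$ and that $x\le x'$. Drive $z'$ by $\ell$ alone. This solution exists on $[0,1]$ by (5).

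Again by (5), we can choose $(s_k,u_k)_{k\le n}$ with $|s_k-k/n|<1/n$ and $|u_k-u_0|<u_0/n$ so that the solution from $z$ exists on $[0,1]$. This control satisfies $|h_s-nu_0s|\le3u_0$. Hence $v_s$ is within $C=3u_0+\sup_{[0,1]}|\ell|$ of
$$q_s=v+\int_0^s\big(U(x_\tau,v_\tau)+nu_0\big)\,d\tau.$$

Fix $R>\max(|x|+|v|+C,\ \max_sx'_s)$ and $Q>R+|x|+C$. For large $n$, we have $\dot q_s\ge nu_0/2$ whenever $|x_s|\le R$ and $|q_s|\le Q$. So, as long as $|x_s|\le R$,
$$q_s\ge\min(Q,\ v+nu_0s/2).\tag{8}$$

Suppose the positions never coincide. Then $x_s<x'_s<R$, while (8) keeps $x_s\ge x-|v|-C>-R$. So (8) holds on all of $[0,1]$. It gives $x_1\ge x+Q-C-o(1)>R$ for large $n$, a contradiction. Hence the positions coincide at some time, and Lemma 4 gives (M). ∎

This completes the proof of Theorem 1.

## 5. The counterexample

We now prove Theorem 2. All jumps will increase the first velocity component. The force will rapidly turn motion in the second direction into motion in the positive first direction. As a result, there is a barrier in the second direction that the particle cannot cross.

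**The system.** Let $d\ge2$, $a=0$, $b=1$ and
$$\nu(du)=|u|^{-d-1/2}\,1_{\{u_1>0,\ |u|\le1\}}\,du.$$
In this section, subscripts $1$ and $2$ denote coordinates. Since $\int|u|\,\nu(du)<\infty$, we have $L_t=Y_t-mt$, where $Y_t$ is the sum of the jumps up to time $t$ and $m=\int u\,\nu(du)$. Put
$$k(s)=(1+s^2)^{(1+\varepsilon)/2},\qquad \psi(s)=\int_s^\infty\frac{d\tau}{k(\tau)},\qquad I=\psi(-\infty)<\infty,$$
and
$$g(x)=-x+\frac{4+I}{\tanh1}\,\tanh(x_2)\,e_2,\qquad F(p)=-p+k(p_1)\tanh(p_2)\,(p_2e_1-p_1e_2).$$
Define
$$U(x,v)=m+Dg(x)\,v+F(v-g(x)).$$
This force is smooth and is $O((1+|z|)^{2+\varepsilon})$. In terms of $p=v-g(x)$, the system reads
$$dx=(g(x)+p)\,dt,\qquad dp=F(p)\,dt+dY.$$

**(A1) holds.** Take $W=1+|x|^2+|p|^2$, which tends to infinity at infinity. Since $\langle p,F(p)\rangle=-|p|^2$,
$$\begin{aligned}\mathscr LW&=2\langle x,g(x)+p\rangle-2|p|^2+\int\big(2\langle p,u\rangle+|u|^2\big)\,\nu(du)\\&\le-|x|^2-|p|^2+C(1+|x|+|p|)\ \le\ -\tfrac12W+C'.\end{aligned}$$

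**(A2) holds with $\nu^*=\nu$.** Let $|x|\le s\le1/4$ and $|u-2se_1|<s$. Then both $u$ and $u-x$ have positive first coordinate and norm at most $4s$. Therefore
$$J(s)\ge(4s)^{-d-1/2}|B(0,s)|=c_ds^{-1/2},$$
and part 1 holds with $\sigma(s)=c_d\sqrt s$. Part 2 holds with $\eta=1/2$, because $\int(2|p||u|+|u|^2)\,\nu(du)\le CW^{1/2}$.

**Two disjoint invariant sets.** Let
$$H_\pm=\pm x_2-\psi(p_1).$$
Every jump increases $p_1$, and so increases $H_\pm$. The paths have finite variation. Hence the increment of $H_\pm(Z_t)$ is the sum of these positive jumps and the time integral of the drift
$$\pm g_2(x)+\big(p_2\tanh p_2\pm p_2\big)-\frac{p_1}{k(p_1)}\ \ge\ \pm g_2(x)-2.$$
Here we used $s(1-\tanh s)\le1$ for $s\ge0$, and $|s|\le k(s)$.

If $1\le H_\pm\le2$, then $1\le\pm x_2\le2+I$, and so
$$\pm g_2(x)\ge-(2+I)+(4+I)=2.$$
Thus $H_\pm(Z_t)$ has no downward jumps, and it cannot decrease while it lies in $[1,2]$. The process therefore never leaves the nonempty closed set $\{H_\pm\ge2\}$ if it starts there.

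These two sets are disjoint, because $\{H_\pm\ge2\}\subset\{\pm x_2\ge2\}$. The Krylov–Bogolyubov argument of Section 4, started in each of them, gives an invariant probability measure carried by that set. This proves Theorem 2. ∎
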